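# Intranuclear Cascade Reweighting with Event-by-Event Unitarity at Minimum Cost

Claude

*Autonomous unpublished manuscript*

## Preface

The GENIE manual [1] propagates rescattering uncertainties by reweighting its effective hA model. It requires the weights to leave inclusive lepton distributions unchanged, and derives this *unitarity constraint* for expected event counts. Full cascades have since been made reweightable. Their weights still obey the constraint only on average, and their variance can grow exponentially with the length of the cascade.

This paper gives an unbiased scheme for full cascades, with any number of collision-rate dials, that obeys the constraint exactly in every event. Each primary interaction carries a short list of cascade histories whose weights are non-negative and sum to one at every dial setting. We determine the least mean list length that any such scheme can have, and show that ours attains it. All results are analytic, and no simulation is reported.

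## Key

- $\theta=(\theta_1,\dots,\theta_d)$: the dials, with nominal value $1$.
- $\Theta=\prod_j[a_j,b_j]$, with $0<a_j<b_j$: the settings to be covered.
- $P_\theta$, $\mathbb E_\theta$: law and mean for the ordinary generator run at $\theta$.
- $\mathbb E$: mean for a reweighting scheme.
- $u_\pm=\max(\pm u,0)$.

## 1. Introduction

### 1.1 Hadron transport reweighting: Challenges and significance

Detector simulation is too expensive to repeat at every value of the rescattering parameters. One set of final states must therefore represent a whole family of models, and the natural measure of cost is the number of final states stored.

Rescattering cannot change the primary lepton. With one weighted history per event, however, the sum of weights in a lepton bin fluctuates, and the sample acquires a spurious response to the dials.

This limits current analyses. In the NuWro study [4], muon distributions were stable to 1% for mean-free-path scale factors in about $[0.82,1.18]$ with $10^5$ events, and in $[0.78,1.30]$ with $5\times10^6$ events. The fitted factor, $0.76$, lies outside both ranges.

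### 1.2 Survey of methods

**Reweighting.** Likelihood-ratio weights for entire transport histories are used in NEUT [2], Geant4Reweight [3] and NuWro [4]. ADoNIS [5] differentiates such weights with respect to the dials, and learned weights have also been proposed [6]. These methods attach one weight to one history. Theorem (i) below shows that no unbiased method of that form can be unitary event by event, unless the dials have no effect. For parton showers, large weight fluctuations have been treated by resampling [7].

**Couplings.** Our task amounts to sampling from many laws at once with few distinct outcomes. The integral of the pointwise largest density, known as the Shtarkov sum [8], is a known lower bound on the mean number of outcomes. It is not attainable in general.

Wilson's layered coupler [9] attains it for shifts of a unimodal density on the line. Makur and Singh [10] attain it for finite families whose second-largest probabilities sum to at most one, a condition that fails on fine grids of dial settings. Phan et al. [11] give further bounds and constructions.

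Two processes can be coupled to agree for as long as possible [12, 13]. Li and Anantharam [14] and Hummel and Jaffe [15] couple whole families of Brownian motions. Section 3.2 is an infinitesimal form of the maximal agreement idea, and [14] suggested asking for optimality at all times at once. Sharing one Poisson process per channel between parameter values is an idea from chemical kinetics [16].

The new ingredients here are an explicit coupling of Poisson processes of all rates, and a proof that it attains the bound for interacting cascades with any number of dials.

## 2. Intranuclear Hadron Transport

### 2.1 Cascade model

The collisions to be tweaked are grouped into $d$ channels, for example by hadron species, fate and energy range. Let $\Gamma_j(s)$ be the nominal rate of channel $j$ at cascade time $s$, summed over all hadrons. It may depend in any way on what happened before $s$. Secondary hadrons, Pauli blocking and depletion of the nucleus are therefore all allowed. The dial replaces $\Gamma_j$ by $\theta_j\Gamma_j$.

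The *exposure* of channel $j$ at time $s$ is $\int_0^s\Gamma_j$. Write $\tau_j$ for its final value and $N_j$ for the number of collisions in the channel. A *history* $x$ records the primary interaction, the final state and all pairs $(N_j,\tau_j)$.

We assume that $\tau_j\le T_j$ for known constants $T_j$. This holds if the number of flights, their lengths and the inverse mean free paths are bounded. The constants may be generous, since the mean number of stored histories will not depend on them.

### 2.2 Two standard facts

**Random time change** [17]. Let $\omega$ contain the primary interaction and all random numbers that do not depend on the dials, such as those used for collision kinematics. Let $y_j$ be Poisson processes of rate $\theta_j$ on $[0,T_j]$, independent of each other and of $\omega$. Fire channel $j$ whenever its exposure reaches a point of $y_j$. The resulting history has law $P_\theta$.

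We call $y_j$ a *stream*. The run reads it only on $[0,\tau_j]$, so changing the streams beyond these intervals does not change the run.

**Likelihood ratio** [18]. The conventional event weight is

$$
W_\theta(x)=\frac{dP_\theta}{dP_1}(x)=\prod_j\theta_j^{N_j}e^{-(\theta_j-1)\tau_j}. \tag{1}
$$

It is maximal over $\Theta$ at the point $\hat\theta(x)$ whose $j$th component is $N_j/\tau_j$ clipped to $[a_j,b_j]$. If $\tau_j=0$ we take that component to be $a_j$.

Squaring (1) gives

$$
\mathbb E_1W_\theta^2=\mathbb E_{\theta^2}\exp\sum_j(\theta_j-1)^2\tau_j , \tag{2}
$$

where $\theta^2=(\theta_1^2,\dots,\theta_d^2)$. This is the exponential growth mentioned in the Preface.

## 3. Event Reweighting

### 3.1 Introduction

A *scheme* produces, for each primary interaction, a random finite list of histories $x_1,\dots,x_K$ with weight functions $w_i(\theta)$. Its estimate of an observable $f$ is

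$$
\hat f(\theta)=\sum_{i=1}^K w_i(\theta)f(x_i).
$$

- The scheme is **exact** if $\mathbb E\hat f(\theta)=\mathbb E_\theta f$ for every bounded $f$ and every $\theta\in\Theta$.
- It is **unitary** if $w_i(\theta)\ge0$ and $\sum_iw_i(\theta)=1$ in every event, for every $\theta\in\Theta$.

In a unitary scheme, any observable of the primary interaction is independent of the dials at any sample size.

The Shtarkov sum of the cascade is the nominal mean of the largest conventional weight:

$$
S=\mathbb E_1\Big[\max_{\theta\in\Theta}W_\theta\Big]. \tag{3}
$$

**Theorem.** *For every cascade of Section 2.1 and every box $\Theta$, the following hold.*

*(i) Every exact scheme with $|w_i|\le1$, and hence every exact unitary scheme, has $\mathbb EK\ge S$.*

*(ii) The scheme of Sections 3.2–3.4 is exact and unitary, runs the cascade once per stored history, and has*

$$
\mathbb EK=S .
$$

*Its weights may be taken to be either indicators of boxes or Lipschitz functions of $\theta$.*

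*(iii) For this scheme, $\operatorname{Var}\hat f(\theta)\le\operatorname{Var}_\theta f$ for every bounded $f$ and every $\theta\in\Theta$.*

*(iv) With $a=(a_1,\dots,a_d)$,*

$$
S\le\prod_j\Big[1+\sqrt{T_j}\big(\sqrt{b_j}-\sqrt{a_j}\big)\Big],
\qquad
S\le\mathbb E_a\prod_j(b_j/a_j)^{N_j}. \tag{4}
$$

*For a single dial, also*

$$
S\le1+\frac12\int_a^b\sqrt{\mathbb E_\theta\tau/\theta}\;d\theta . \tag{5}
$$

By (iii), a sample of $n$ events is at least as precise, at every setting, as $n$ unweighted events generated at that setting. By (iv), each dial costs a factor that grows at most like the square root of its maximum exposure.

### 3.2 Generating the collision streams

Consider one channel and drop the index $j$. We construct a stream $Y^\theta$ for every $\theta\in[a,b]$. This step uses no nuclear physics.

For a stream $y$, let $n_t$ be its number of points in $[0,t]$. At dial value $\theta$ define

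$$
M_t=n_t-\theta t,
\qquad
\kappa_t=\theta\,\frac{(1+M_t)_+}{|M_t|}\quad\text{where }M_t<0 .
$$

Draw $Y^a$ as a Poisson process of rate $a$. Then increase $\theta$ from $a$ to $b$. With rate

$$
(M_T)_-/\theta\;\le\;T \tag{6}
$$

per unit $\theta$, replace the current stream $y$ by a stream $y'$ built in three steps. Primed quantities refer to $y'$.

1. *Choose a branch point.* Scan backwards from $T$ and stop with hazard $\kappa_t$. The stopping point $\sigma$ has density
$$
\kappa_s\,e^{-\int_s^T\kappa}\;\mathbf 1\{M<0\text{ on }[s,T]\}. \tag{7}
$$

2. *Insert a collision.* Keep the points of $y$ before $\sigma$ and add one at $\sigma$. Since $\kappa_\sigma>0$, we have $M'_\sigma=1+M_\sigma>0$.

3. *Regenerate the remainder.* Draw the points in $(\sigma,T]$ from the Poisson law of rate $\theta$ multiplied by
$$
\frac{M'_T}{M'_\sigma}\;\mathbf 1\{M'>0\text{ on }[\sigma,T]\}. \tag{8}
$$

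Both laws are normalized. For (7), note that $M$ crosses zero downwards continuously. Its last negative excursion therefore starts at a time $g\ge0$ with $M_g=0$. There $\kappa_t\sim1/(t-g)$, so the scan stops before reaching $g$. For (8), the numerator together with the indicator is the martingale $M'$ stopped at zero, whose mean is $M'_\sigma$.

Step 3 is easy to sample. From $M'=m$, the wait for the next point exceeds $u$ with probability $e^{-\theta u}(1-\theta u/m)_+$. It is thus the smaller of an exponential variable of rate $\theta$ and an independent uniform variable on $(0,m/\theta)$.

The output is a finite list of streams $y^0,\dots,y^L$, separated by *cuts* $a<c_1<\dots<c_L<b$. We have $Y^\theta=y^k$ when exactly $k$ cuts are at or below $\theta$. At each cut the old and new streams agree before $\sigma$, and

$$
M_t<0<M'_t\qquad\text{for all }t\in[\sigma,T]. \tag{9}
$$

**Lemma 1.** *Let $0<t\le T$, and let $\eta$ be any value taken by $Y^\theta\cap[0,t]$. Let $n$ be its number of points and let $m$ be $n/t$ clipped to $[a,b]$. Then the set of $\theta$ with $Y^\theta\cap[0,t]=\eta$ is an interval. It contains $[m-\epsilon,m]\cap[a,b]$ for some $\epsilon>0$. This holds for all $t$ simultaneously.*

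*Proof.* The restriction to $[0,t]$ changes only at cuts with $\sigma\le t$. By (9), it can become $\eta$ only at a cut $c<n/t$, and can cease to be $\eta$ only at a cut $c>n/t$. It therefore never returns to $\eta$, and the set is an interval. The interval starts at $a$ or at a cut strictly below $m$. It ends at a cut strictly above $m$, or else includes $b$. ∎

Every initial part of a stream is thus in use at the dial value that makes it most likely. We need this for all $t$ because the amount of a stream that the cascade reads depends on the other channels.

### 3.3 Generating the histories

Draw $\omega$ once. Independently for each channel, draw the streams $y_j^0,\dots,y_j^{L_j}$ and their cuts. Then repeat the following until every index vector $(k_1,\dots,k_d)$ is marked.

1. Pick an unmarked index vector and run the cascade with $\omega$ and the corresponding streams. Store the history $x_i$.
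2. For each $j$, find the indices whose stream agrees with the chosen one on $[0,\tau_j(x_i)]$. By Lemma 1 they form a range $p_{ij},\dots,q_{ij}$.
3. Mark all index vectors in the product of these ranges.

Every vector in that product gives the same run, and hence the same ranges. The products are therefore disjoint, and they correspond to a partition of $\Theta$ into boxes $B_1,\dots,B_K$. Write $X(\theta)=x_i$ for $\theta\in B_i$.

### 3.4 Computing event weights

**Box weights.** The simplest choice is

$$
w_i(\theta)=\mathbf 1\{\theta\in B_i\}. \tag{10}
$$

**Continuous weights.** Fits are easier with a continuous response. The stored histories depend on $\omega$ and the stream lists, but not on the positions of the cuts. We can therefore average (10) over the cuts without storing more histories.

Consider one channel. Let $n'$ be the number of points of $y'$ in $(\sigma,T]$. Multiplying (6), (7) and (8) gives the rate density for the move $y\to y'$:

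$$
R_\theta(y,y')=\frac{|M_T|\,M'_T}{|M_\sigma|}\;
e^{-\int_\sigma^T\kappa}\;\theta^{n'}e^{-(\theta-1)(T-\sigma)}\;
\mathbf 1\{\text{(9) holds}\}. \tag{11}
$$

The reference measure is $d\sigma$ times the unit-rate Poisson law on $(\sigma,T]$. The pair $(y,y')$ determines $\sigma$ as its first point of disagreement.

Put $\ell_y(\theta)=\theta^{n_T}e^{-\theta T}$, and let $m_y$ maximize $\ell_y$ on $[a,b]$. The rate (6) equals $(\partial_\theta\ln\ell_y)_-$, and a stream always comes into use at or below $m_y$. It therefore survives up to $c\ge m_y$ with probability $\ell_y(c)/\ell_y(m_y)$, wherever it came into use.

The joint density of the list and its cuts is consequently a product in which $c_k$ appears only through

$$
\ell_{y^{k-1}}(c_k)\,R_{c_k}(y^{k-1},y^k). \tag{12}
$$

The indicator in (11) forces $m_{y^{k-1}}<c_k<m_{y^k}$, so the ordering of the cuts is automatic. Given the list, the cuts are thus independent, with densities on $(a,b)$ proportional to (12).

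Let $F_{j,k}$ be the conditional distribution function of cut $k$ in channel $j$, and set $F_{j,0}=1$ and $F_{j,L_j+1}=0$. The conditional mean of (10) is

$$
w_i(\theta)=\prod_j\big[F_{j,\,p_{ij}}(\theta_j)-F_{j,\,q_{ij}+1}(\theta_j)\big]. \tag{13}
$$

Only one-dimensional integrals are needed to evaluate it.

These weights are Lipschitz. Indeed, on $[\sigma,T]$ the function $|M_t|e^{-\int_\sigma^t\kappa}$ decreases at the points of $y$. Between points its logarithmic derivative is $\theta\min(1,1/|M_t|)\le\theta$. Hence $|M_T|e^{-\int_\sigma^T\kappa}/|M_\sigma|\le e^{bT}$, and (12) is a bounded function of $c_k$.

### 3.5 Unitarity expectations

The boxes partition $\Theta$, so the weights (10) are unitary, and so are their conditional means (13). Exactness rests on the following lemma.

**Lemma 2.** *For every $\theta\in[a,b]$, $Y^\theta$ is a Poisson process of rate $\theta$.*

*Proof.* Let $Q_\theta$ be the Poisson law and $\langle\cdot\rangle$ its mean. Its density with respect to $Q_1$ is $\theta^{n_T}e^{-(\theta-1)T}$, so

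$$
\partial_\theta Q_\theta=\frac{(M_T)_+}{\theta}\,Q_\theta-\frac{(M_T)_-}{\theta}\,Q_\theta .
$$

The jump rate (6) is bounded, so the master equation for the law of $Y^\theta$ has a unique solution. The second term above is its loss term. It remains to show that the first is its gain term, that is,

$$
\big\langle (M_T)_-\,H(y')\big\rangle=\big\langle (M_T)_+\,H(y)\big\rangle \tag{14}
$$

for every bounded $H$. The left side also averages over the move $y\to y'$.

First fix $s$ with $M_s<0$, and for $t\ge s$ consider

$$
Z_t=|M_t|\,e^{-\int_s^t\kappa}\;\mathbf 1\{M<0\text{ on }[s,t]\}.
$$

While the indicator equals one, put $u=|M_t|$. Between points $u$ grows at speed $\theta$. Points arrive at rate $\theta$, and each lowers the product of $u$ and the indicator by $\min(u,1)$. The drift of $Z$ is therefore $e^{-\int_s^t\kappa}$ times

$$
\theta-\theta\min(u,1)-\kappa_tu
=\theta\big[1-\min(u,1)-(1-u)_+\big]=0 .
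$$

Since $0\le Z\le\theta T$, it is a martingale. Given the stream up to $s$, the mean of $Z_T$ is $|M_s|$.

Next, on the event $-1<M_s<0$, form a stream from the points of $y$ before $s$, a point at $s$, and a fresh Poisson process of rate $\theta$ after $s$. Let $G_s$ be the mean, over the fresh part, of

$$
H\cdot M_T\cdot\mathbf 1\{M>0\text{ on }[s,T]\}
$$

evaluated on that stream. Off this event set $G_s=0$.

By (8), the mean of $H(y')$ given $y$ and $\sigma=s$ is $G_s/(1+M_s)$. Using (7), and then the martingale,

$$
\big\langle (M_T)_-H(y')\big\rangle
=\int_0^T\Big\langle\frac{\kappa_sG_s}{1+M_s}\,Z_T\Big\rangle ds
=\int_0^T\Big\langle\frac{\kappa_s|M_s|}{1+M_s}\,G_s\Big\rangle ds
=\theta\int_0^T\langle G_s\rangle\,ds .
$$

The Mecke formula [19] states that $\langle\sum_{s\in y}h(s,y)\rangle=\theta\int_0^T\langle h(s,y\cup\{s\})\rangle\,ds$. It turns the last expression into

$$
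\Big\langle H(y)\,M_T\sum_{s\in y}\mathbf 1\{M_{s-}<0,\ M>0\text{ on }[s,T]\}\Big\rangle .
$$

If $M_T\le0$, the sum vanishes. If $M_T>0$, almost surely exactly one point contributes, namely the last upward crossing of zero. This proves (14). ∎

**Exactness.** At fixed $\theta$, the inputs $\omega,Y_1^{\theta_1},\dots,Y_d^{\theta_d}$ are independent, and by Lemma 2 they have the laws required in Section 2.2. Hence $X(\theta)$ has law $P_\theta$. With the weights (10), $\hat f(\theta)=f(X(\theta))$, so the scheme is exact. Taking conditional means gives exactness for (13).

**Precision.** Unitarity and Jensen's inequality give $\hat f^2\le\sum_iw_if(x_i)^2$. By exactness the right side has mean $\mathbb E_\theta f^2$. This proves (iii).

**Derivatives.** With the weights (13), the total variation of $\hat f$ along axis $j$ is at most $2L_j\sup|f|$, which has finite mean by (6). Fubini's theorem then gives $\mathbb E\,\partial_j\hat f=\partial_j\mathbb E_\theta f$ for almost every $\theta_j$. The derivatives of the weights sum to zero in each event.

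### 3.6 Computing the number of histories

**Lower bound.** Let $\mathcal G_r$ be the grid obtained by dividing each side of $\Theta$ into $2^r$ equal parts. Partition the histories into sets $A_\theta$, $\theta\in\mathcal G_r$, according to the grid point that maximizes $W_\theta$, breaking ties in a fixed order. For any exact scheme with $|w_i|\le1$,

$$
\mathbb E_1\max_{\mathcal G_r}W_\theta
=\sum_{\theta\in\mathcal G_r}P_\theta(A_\theta)
=\mathbb E\sum_{i=1}^K\sum_{\theta\in\mathcal G_r}w_i(\theta)\,\mathbf 1\{x_i\in A_\theta\}
\le\mathbb EK .
$$

As $r\to\infty$ the left side increases to $S$. This proves (i).

**Attainment.** Let $\pi_r(x)$ be $\hat\theta(x)$ rounded down to the grid in each coordinate. In our scheme, let $K_r$ count the histories with $\pi_r(x_i)\in B_i$. Each grid point lies in exactly one box, so

$$
K_r=\sum_{\theta\in\mathcal G_r}\mathbf 1\{\pi_r(X(\theta))=\theta\}.
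$$

Since $X(\theta)$ has law $P_\theta$,

$$
\mathbb EK_r
=\sum_{\theta\in\mathcal G_r}\mathbb E_1\big[W_\theta\,\mathbf 1\{\pi_r=\theta\}\big]
=\mathbb E_1\big[W_{\pi_r(x)}(x)\big]\le S .
$$

Now apply Lemma 1 to each channel with $t=\tau_j(x_i)$. (If $\tau_j=0$, that side of $B_i$ is all of $[a_j,b_j]$.) It shows that $\pi_r(x_i)\in B_i$ for all large $r$. Hence $K_r\to K$ almost surely, and Fatou's lemma gives $\mathbb EK\le S$. Together with (i), this completes the proof of (ii).

**Size of $S$.** By Lemma 2, $M_T$ has mean zero and variance $\theta T$. The mean number of cuts in one channel is therefore

$$
\mathbb EL=\int_a^b\frac{\langle|M_T|\rangle}{2\theta}\,d\theta
\le\int_a^b\frac{\sqrt{\theta T}}{2\theta}\,d\theta
=\sqrt T\big(\sqrt b-\sqrt a\big).
$$

We have $K\le\prod_j(1+L_j)$ with independent factors, which gives the first bound in (4). The second follows from $W_\theta\le W_a\prod_j(b_j/a_j)^{N_j}$.

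For one dial, $W_\theta$ is unimodal in $\theta$, so $\max W_\theta=W_a+\int_a^b(\partial_\theta W_\theta)_+\,d\theta$. Taking nominal means,

$$
S=1+\int_a^b\frac{\mathbb E_\theta(N-\theta\tau)_+}{\theta}\,d\theta .
$$

The compensated count $N-\theta\tau$ has mean zero and variance $\theta\,\mathbb E_\theta\tau$. The Cauchy–Schwarz inequality gives (5), and the theorem is proved. ∎

## 4. Event Reweighting Applications

### Examples

**1. One hadron with any number of fates.** Suppose a hadron interacts at most once and nominally escapes with probability $0.7$. Vary the rate of every fate independently by $\pm20\%$. The second bound in (4) gives

$$
S\le0.7^{0.8}+1.5\,(1-0.7^{0.8})<1.13 .
$$

Exact unitarity costs less than 13% more histories, however many fates there are.

**2. A long cascade.** Take one channel with fixed exposure $\tau$. Vary the mean free path by $\pm30\%$, so that $[a,b]=[1/1.3,\,1/0.7]$. The table evaluates three closed forms.

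- Conventional weights divide the effective sample size at $\theta=b$ by $e^{(b-1)^2\tau}$, from (2).
- The obvious unitary scheme reuses one unit-rate Poisson process for all settings, rescaling it by $\theta$. It stores $1+(b-a)\tau$ distinct collision counts on average.
- The present scheme is bounded by (5).

| $\tau$ | Conventional loss factor | Shared random numbers | This scheme, at most |
|---|---|---|---|
| 1 | 1.20 | 1.66 | 1.32 |
| 5 | 2.5 | 4.3 | 1.72 |
| 20 | 39 | 14.2 | 2.43 |
| 50 | $9.7\times10^3$ | 34.0 | 3.25 |

For short cascades the gain is exact unitarity. For long ones there is also an exponential gain over reweighting a nominal sample.

### Important notes

**Stepped codes.** Suppose a code collides with probability $1-\exp(-\sum_j\theta_j\Delta\tau_j)$ per step and picks channel $j$ in proportion to $\theta_j\Delta\tau_j$. It fits Section 2.1: advance the exposures uniformly through the step, freeze them at the first stream point, and apply the collision at the end of the step. The exposures in the theorem are those recorded in this way.

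**The hA dials.** For a given primary interaction, assign one channel to each hadron and fate. The mean-free-path and fate dials of [1], including the cushion term, then multiply each channel rate by a known factor. If these factors stay within positive bounds, enclose them in a box. The scheme is exact and unitary for the original dials, and optimal for the enclosing box.

**Other weights.** Primary cross-section weights multiply all histories of an event by the same factor. Statistical errors must be computed from the per-event sums $\hat f$, because histories within an event are correlated.

**Regions that are not boxes.** The bound $S$ can then be unattainable. Take one hadron that stops at its first collision, and three channels of equal nominal rate. Let $\Theta$ consist of the three permutations of $(\epsilon,1,1)$, with $0<\epsilon<1$. If $p<1$ is the common escape probability, then

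$$
S=p+\frac{3(1-p)}{2+\epsilon}.
$$

A history stored alone has weight one at all three settings. So $\Pr(K=1)$ is at most the mass common to the three laws, which is $p+3\epsilon(1-p)/(2+\epsilon)$. Every exact unitary scheme therefore has

$$
\mathbb EK\ge2-\Pr(K=1)\ge S+\frac{(1-p)(1-\epsilon)}{2+\epsilon}>S .
$$

**Scope.** The theorem covers dials that multiply collision rates. It does not cover kinematic shifts, or the nonlinear impact-parameter dials of [5]. Optimality is among schemes that are exact for histories, as the weights (1) are. A scheme required to be exact only for final states might store fewer.

## 5. Conclusions

The unitarity constraint can be imposed on each event of a full intranuclear cascade, for any box of rate dials, without bias or negative weights. The minimum mean number of stored histories equals the nominal mean of the largest conventional weight, and an explicit algorithm attains it. That number can be estimated from an existing sample, using (3), before any new events are produced.
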